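\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=150mm,textheight=235mm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\BHdeg}[2]{\mathrm{BH}^{\mathrm{deg}}_{#1,#2}}
\newcommand{\BHint}[2]{\mathrm{BH}^{\mathrm{int}}_{#1,#2}}

\title{\textsc{A Short Proof of Subexponential Bohnenblust--Hille\\
Inequalities on Finite Cyclic Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

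\begin{document}
\maketitle

\begin{abstract}
Write $C_q$ for the cyclic group of order $q$, and $\BHint{d}{q}$ for the
Bohnenblust--Hille constant of the functions on $C_q^N$ whose characters
depend on at most $d$ coordinates. Pellegrino and Raposo Junior proved that
$\BHint{d}{q}$ is subexponential in $d$. We give a short proof of their
theorem, in the stronger form
\[
 \BHint{d}{q}\leq 2q\,d^{\,27+7\log q}.
\]
Polynomial bounds were previously obtained by a bootstrap for a weighted
square function. We work instead with a plain sum, in which each Fourier
coefficient is raised to the exponent of its own level. A pointwise
inequality for the entries of a matrix then gives a direct recurrence. The
only results quoted are the textbook hypercontractive inequality and
Bernstein's inequality.

\medskip
\noindent\textsc{Keywords.} Bohnenblust--Hille inequality, finite cyclic
groups, interaction order, hypercontractivity, variable exponents.

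\noindent\textsc{2020 Mathematics Subject Classification.} 43A75, 42C10, 41A17.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The inequality of Bohnenblust and Hille \cite{BH} bounds an $\ell_p$ norm of
the coefficients of a polynomial by its supremum norm, uniformly in the number
of variables. Subexponential dependence of the constant on the degree was
established in \cite{BPSS} for the polytorus and in \cite{DMP} for the Boolean
cube. For products of cyclic groups the inequality is due to Slote, Volberg
and Zhang \cite{SVZ}. Becker, Klein, Slote, Volberg and Zhang \cite{BKSVZ}
obtained an exponential constant and asked for a subexponential one.
Pellegrino and Raposo Junior \cite{PR} answered their question, and our aim is
a short proof of that result.

Let $q\geq2$ and let $C_q\subset\C$ consist of the $q$th roots of unity. A
function $f:C_q^N\to\C$ is written as
\[
 f(x)=\sum_{\alpha\in\{0,\ldots,q-1\}^N}\widehat f(\alpha)x^\alpha,
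 \qquad x^\alpha=x_1^{\alpha_1}\cdots x_N^{\alpha_N}.
\]
The \emph{level} $s(\alpha)$ is the number of nonzero entries of $\alpha$, and
$f$ has \emph{interaction order at most $d$} if $\widehat f(\alpha)=0$ for
$s(\alpha)>d$. For real $t\geq1$ put
\[
 p_t:=\frac{2t}{t+1}.
\]
Then $\BHint{d}{q}$ is the best constant in
\begin{equation}\label{eq:BH}
 \Bigl(\sum_\alpha|\widehat f(\alpha)|^{p_d}\Bigr)^{1/p_d}
 \leq\BHint{d}{q}\,\|f\|_\infty,
\end{equation}
over all $N$ and all $f$ of interaction order at most $d$. Restricting to
total degree $\alpha_1+\cdots+\alpha_N\leq d$ defines $\BHdeg{d}{q}$, which is
at most $\BHint{d}{q}$. Defant, Galicer, Mansilla, Masty\l o and Muro
\cite{DGMMM} bounded $\BHint{d}{q}$ exponentially. Theorem~A of \cite{PR}
states that, for fixed $q$ and $d\to\infty$,
\begin{equation}\label{eq:PR}
 \BHint{d}{q}\leq
 \exp\left(c_q\sqrt{d\log d}
 +O_q\left(\sqrt{\frac d{\log d}}\log\log d\right)\right),
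\end{equation}
with $c_2=2$ and $c_q=\sqrt{2q\log(q-1)/(q-2)}$ for $q\geq3$.

\subsection*{What the earlier proofs require}

The proof in \cite{PR} passes to a symmetric multilinear form. It combines
Blei's inequality, orbit counting, a mixed polarization estimate and
hypercontractivity with the sharp log--Sobolev constant, and ends with an
asymptotic optimization.

A second approach was introduced by Pellegrino and Teixeira \cite{PT} on the
polytorus and carried over to the cube by Ivanisvili \cite{Iv}; see also
\cite{STV}. With it, Slote and Volberg \cite{SV} proved
$\BHint{d}{q}=O_q(d^{5+c_q^2/2})$. Barbosa, N\'u\~nez-Alarc\'on, Pellegrino
and Raposo \cite{BNPR} lowered the power to $3/2+c_q^2/4$, up to logarithms.
These arguments split the coordinates at random and estimate a weighted
$\ell_2$ sum, over $k$, of the $\ell_{p_k}$ norms of the levels. In
\cite{Iv,SV} this requires a decomposition into bidegrees, mixed-norm
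interpolation, repeated passages between $\ell_{p_k}$ and $\ell_2$, and weights
tuned to produce a contraction that can be absorbed. The lowest levels are
handled separately, by projecting onto them and quoting a Bohnenblust--Hille
inequality in fixed degree.

The proof below keeps the random splitting and needs none of these other
steps. It gives the following bound, whose exponent is larger than those in
\cite{SV,BNPR} and has not been optimized.

\begin{maintheorem}[Interaction-order BH]\label{thm:main}
For all integers $q\geq2$ and $d\geq1$,
\begin{equation}\label{eq:main}
 \BHint{d}{q}\leq2q\,d^{\,27+7\log q}.
\end{equation}
In particular, \eqref{eq:PR} holds for every fixed $q\geq2$.
\end{maintheorem}

\begin{corollary}[Total degree]\label{cor:degree}
The bounds \eqref{eq:main} and \eqref{eq:PR} also hold for $\BHdeg{d}{q}$.
\end{corollary}

\subsection*{Proof strategy}

\noindent\emph{1. A variable exponent.}
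We keep $d$ fixed and study, for $n\geq1$, the sum
\begin{equation}\label{eq:Phi}
 \Phi_n(f):=\sum_{1\leq s(\alpha)\leq n}|\widehat f(\alpha)|^{p_{s(\alpha)}}.
\end{equation}
This is the modular of a variable-exponent (Nakano) sequence space. It has one
term for each character, so averages over coordinates and over splittings can
be taken term by term.

\medskip
\noindent\emph{2. The recurrence.}
Let $B_n$ be the factor by which $f$ must be divided to ensure
$\Phi_n\leq1$ when $\|f\|_\infty\leq1$. Splitting the coordinates in two
arranges the coefficients in a matrix. Hypercontractivity controls the rows
and columns by lower levels of restrictions of $f$, and
Lemma~\ref{lem:matrix} controls the entries by the rows and columns, for all
levels at once. The outcome is
\[
 B_n\leq432\,q^2B_{\lfloor3n/4\rfloor}\qquad(n\geq6),
\]
with an extra factor $d^{3/2}$ for $2\leq n\leq5$. Bernstein's inequality
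bounds $B_1$, and $O(\log d)$ steps lead to $B_d$.

\medskip
The new points are the use of \eqref{eq:Phi} and Lemma~\ref{lem:matrix}. The
random splitting, the use of one exponent per level, and the hypercontractive
estimate of rows by restrictions come from \cite{PT,Iv,SV}. Other borrowings
are indicated where they occur.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:ingredients}
contains three short lemmas. The recurrence is proved in
Section~\ref{sec:recurrence} and iterated in Section~\ref{sec:proof-main}.

\section{Fourier preliminaries}\label{sec:notation}

Fix $q\geq2$ and $d\geq1$. Let $\V$ be the class of functions of interaction
order at most $d$, in any finite number of variables. Expectations and $L_p$
norms refer to the uniform probability measure, and
$g^{\leq b}:=\sum_{s(\alpha)\leq b}\widehat g(\alpha)x^\alpha$. Since
$1/p_t=1/2+1/(2t)$, H\"older's inequality gives
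\begin{equation}\label{eq:holder}
 \|g\|_{p_t}\leq\|g\|_1^{1/t}\|g\|_2^{1-1/t}\qquad(t\geq1).
\end{equation}

Define $B_n$ to be the least $B>0$ such that
\begin{equation}\label{eq:Bn}
 f\in\V,\quad\|f\|_\infty\leq1/B
 \qquad\Longrightarrow\qquad\Phi_n(f)\leq1,
\end{equation}
with $B_n=\infty$ if there is none. The infimum is attained by continuity, and
$B_n\geq1$, as multiples of $x_1$ show. All exponents in \eqref{eq:Phi} are at
least $1$, so
\begin{equation}\label{eq:scaling}
 \Phi_n(f/\lambda)\leq\Phi_n(f)/\lambda\qquad(\lambda\geq1).
\end{equation}

Given $I\subset[N]:=\{1,\ldots,N\}$, write a point of $C_q^N$ as $(x,y)$ and
an index as $\alpha=(\beta,\gamma)$, where $x,\beta$ collect the coordinates
in $I$ and $y,\gamma$ the others. Then
\begin{equation}\label{eq:split}
 f(x,y)=\sum_\beta g_\beta(y)x^\beta,
 \qquad
 g_\beta(y):=\sum_\gamma\widehat f(\beta,\gamma)y^\gamma.
\end{equation}
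Thus the numbers $g_\beta(y)$ are the Fourier coefficients of the restriction
$f(\cdot,y)$. If $f\in\V$, then every $g_\beta$ and every $f(\cdot,y)$ belongs
to $\V$.

\section{Ingredients for the recurrence}\label{sec:ingredients}

\subsection{Hypercontractivity}

For $0\leq\rho\leq1$, let $T_\rho$ be the averaging operator that keeps each
coordinate with probability $\rho$ and otherwise resamples it uniformly. Thus
$T_\rho x^\alpha=\rho^{s(\alpha)}x^\alpha$. The General Hypercontractivity
Theorem \cite[Chapter~10]{OD}, for the uniform measure on $q$ points, states
that every real function $g$ on $C_q^N$ satisfies
\[
 \|T_\rho g\|_2\leq\|g\|_p
 \qquad\text{for }1<p<2\text{ and }\rho=(p-1)^{1/2}q^{1/2-1/p}.
\]
It extends to complex $g$ because $|T_\rho g|\leq T_\rho|g|$. By Parseval,
$\|g^{\leq b}\|_2\leq\rho^{-b}\|T_\rho g\|_2$. Taking $p=p_t$, we get
\begin{equation}\label{eq:HC}
 \|g^{\leq b}\|_2\leq
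 \left(\frac{t+1}{t-1}\right)^{b/2}q^{b/(2t)}\|g\|_{p_t}
 \qquad(t>1,\ b\geq0).
\end{equation}

The first estimate below is used in similar form in \cite{Iv,SV}. The second
is proved by moving the exponent a distance of order $1/d$ from $1$, as is
done for the first level in \cite{STV,BNPR}.

\begin{lemma}[Low levels in $L_2$]\label{lem:HC}
For $g\in\V$,
\[
 \|g^{\leq3a}\|_2\leq27q^2\|g\|_{p_a}\quad(a\geq2),
 \qquad
 \|g^{\leq3}\|_2\leq27q^2d^{3/2}\|g\|_{p_1}.
\]
\end{lemma}

\begin{proof}
The function $t\log\frac{t+1}{t-1}=2\sum_{j\geq0}t^{-2j}/(2j+1)$ is
decreasing, so $(\frac{a+1}{a-1})^a\leq9$ for $a\geq2$. Hence \eqref{eq:HC}
with $t=a$ and $b=3a$ gives the first estimate.

Next, \eqref{eq:HC} and \eqref{eq:holder} with $t=2$ and $b=d$ give
$\|g\|_2\leq(3\sqrt q)^{d/2}\|g\|_1^{1/2}\|g\|_2^{1/2}$, that is,
$\|g\|_2\leq(3\sqrt q)^d\|g\|_1$. Now take $t=1+1/d$. Then
$\|g\|_{p_t}\leq3\sqrt q\,\|g\|_1$ by \eqref{eq:holder}, while
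$\frac{t+1}{t-1}=2d+1\leq3d$. Therefore \eqref{eq:HC} yields
$\|g^{\leq3}\|_2\leq(3dq)^{3/2}\cdot3\sqrt q\,\|g\|_1$, which implies the
second estimate because $p_1=1$.
\end{proof}

\subsection{A matrix inequality with variable exponents}

When all rows carry one label and all columns another, the next lemma is, up to
its constant, the two-block case of Blei's mixed-norm inequality; see
\cite{Blei,BPSS}. Here the labels may vary freely.

\begin{lemma}[Rows, columns and entries]\label{lem:matrix}
Let $(c_{\beta\gamma})$ be a finite complex matrix. Suppose that row $\beta$
has Euclidean norm $r_\beta$ and a label $a_\beta\geq1$, and that column
$\gamma$ has Euclidean norm $w_\gamma$ and a label $b_\gamma\geq1$. If
\[
 \sum_\beta r_\beta^{\,p_{a_\beta}}\leq1
 \quad\text{and}\quad
 \sum_\gamma w_\gamma^{\,p_{b_\gamma}}\leq1,
 \qquad\text{then}\qquad
 \sum_{\beta,\gamma}|c_{\beta\gamma}|^{\,p_{a_\beta+b_\gamma}}\leq3.
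\]
\end{lemma}

\begin{proof}
For a nonzero entry $c$, omit the subscripts and put
\[
 X=|c|^2r^{p_a-2},\qquad Y=|c|^2w^{p_b-2},\qquad Z=r^{p_a}w^{p_b}.
\]
Since $a(p_a-2)=-p_a$ and $b(p_b-2)=-p_b$, we have
$X^aY^bZ=|c|^{2(a+b)}$. Hence
\[
 |c|^{p_{a+b}}=(X^aY^bZ)^{1/(a+b+1)}\leq\max\{X,Y,Z\}\leq X+Y+Z.
\]
Sum over the nonzero entries. The $X$ add up to
$\sum_\beta r_\beta^{p_{a_\beta}}$, the $Y$ add up to
$\sum_\gamma w_\gamma^{p_{b_\gamma}}$, and the $Z$ add up to at most the
product of these two sums.
\end{proof}

\subsection{Random splitting}

Following \cite{SV}, call $\alpha=(\beta,\gamma)$ \emph{balanced} for $I$ if
both $s(\beta)$ and $s(\gamma)$ are at least $s(\alpha)/4$.

\begin{lemma}[Balanced indices]\label{lem:balanced}
If $s(\alpha)\geq2$ and $I$ is a uniformly random subset of $[N]$, then
$\alpha$ is balanced with probability at least $1/5$.
\end{lemma}

\begin{proof}
Let $k=s(\alpha)$, so that $s(\beta)$ is binomial with parameters $k$ and
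$1/2$. For $k\leq4$, balance fails only if $s(\beta)\in\{0,k\}$, which has
probability at most $1/2$. For $k\geq5$, Chebyshev's inequality bounds the
probability that $|s(\beta)-k/2|>k/4$ by $4/k\leq4/5$.
\end{proof}

\section{The recurrence}\label{sec:recurrence}

\subsection{The inductive step}

Put $H_n:=27q^2$ for $n\geq6$, and $H_n:=27q^2d^{3/2}$ for $2\leq n\leq5$.

\begin{proposition}[Recurrence]\label{prop:recurrence}
For $n\geq2$ and $m=\lfloor3n/4\rfloor$, we have $B_n\leq16H_nB_m$.
\end{proposition}

\begin{proof}
We may assume $B_m<\infty$. Let $f\in\V$ satisfy
$\|f\|_\infty\leq1/(H_nB_m)$. Fix $I\subset[N]$, and let $\mathcal A_I$ be the
set of balanced indices $\alpha=(\beta,\gamma)$ with $m<s(\alpha)\leq n$. For
such an index,
\[
 1\leq s(\beta)\leq m
 \qquad\text{and}\qquad
 s(\gamma)\leq3s(\beta).
\]
If $n\geq6$, then $s(\alpha)\geq5$, and so also $s(\beta)\geq2$. The same
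statements hold with $\beta$ and $\gamma$ interchanged.

Form the matrix whose rows and columns are the $\beta$ and $\gamma$ occurring
in $\mathcal A_I$, labelled by $s(\beta)$ and $s(\gamma)$. Its entry is
$\widehat f(\beta,\gamma)$ if $(\beta,\gamma)\in\mathcal A_I$, and $0$
otherwise. With $g_\beta$ as in \eqref{eq:split}, Parseval and
Lemma~\ref{lem:HC} bound the norm of row $\beta$:
\[
 r_\beta\leq\bigl\|g_\beta^{\leq3s(\beta)}\bigr\|_2
 \leq H_n\|g_\beta\|_{p_{s(\beta)}}.
\]
Consequently,
\[
 \sum_\beta r_\beta^{\,p_{s(\beta)}}
 \leq\E_y\sum_{1\leq s(\beta)\leq m}|H_ng_\beta(y)|^{p_{s(\beta)}}
 =\E_y\,\Phi_m\bigl(H_nf(\cdot,y)\bigr)\leq1,
\]
since $H_nf(\cdot,y)\in\V$ has supremum norm at most $1/B_m$. By symmetry the
columns satisfy the same bound. Lemma~\ref{lem:matrix} now gives
\[
 \sum_{\alpha\in\mathcal A_I}|\widehat f(\alpha)|^{p_{s(\alpha)}}\leq3.
\]

Average this over $I$. As $m\geq1$, Lemma~\ref{lem:balanced} applies to every
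$\alpha$ with $m<s(\alpha)\leq n$, and we obtain
$\Phi_n(f)-\Phi_m(f)\leq15$. Also $\Phi_m(f)\leq1$, because $H_n\geq1$. Thus
$\Phi_n(f)\leq16$, and $\Phi_n(f/16)\leq1$ by \eqref{eq:scaling}. This is
\eqref{eq:Bn} with $B=16H_nB_m$.
\end{proof}

\subsection{The first level}

Bernstein's inequality \cite[Section~5.1]{BE} implies that a real polynomial
$P$ of degree at most $d$ satisfies $|P'(0)|\leq d\max_{[-1,1]}|P|$. It is
used for the low levels in \cite{SV} as well. We apply it to the integral of
$f$ against a classical Riesz product.

\begin{lemma}[Start of the iteration]\label{lem:first-level}
We have $B_1\leq2(q-1)d$.
\end{lemma}

\begin{proof}
First let $f\in\V$ be real, and fix $u\in\{1,\ldots,q-1\}$. For $j\in[N]$, let
$z_j:=\E[f\,\overline{x_j^u}]$ be the coefficient of $x_j^u$ in $f$. Choose
$\theta_j$ of modulus one with $\theta_jz_j=|z_j|$, and set
$\varphi_j:=\operatorname{Re}(\theta_j\overline{x_j^u})$. The functions
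$\varphi_j$ are independent, have mean zero and take values in $[-1,1]$.
Moreover, $\E[f\varphi_j]=|z_j|$. Consider
\[
 P(t):=\E\Bigl[f\prod_{j=1}^N(1+t\varphi_j)\Bigr].
\]
For $t\in[-1,1]$ the product is a probability density, so
$|P(t)|\leq\|f\|_\infty$. A product of $k$ distinct $\varphi_j$ is a
combination of characters of level $k$, and is therefore orthogonal to $f$
when $k>d$. Hence $\deg P\leq d$, and
\[
 \sum_{j=1}^N|z_j|=P'(0)\leq d\|f\|_\infty.
\]
Since $p_1=1$, summing over $u$ gives $\Phi_1(f)\leq(q-1)d\|f\|_\infty$.

Complex conjugation preserves the level of a character. So the real and
imaginary parts of any $f\in\V$ lie in $\V$, and
$\Phi_1(f)\leq2(q-1)d\|f\|_\infty$ by the triangle inequality.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof-main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from $n=d$ and replace $n$ by $\lfloor3n/4\rfloor$ until $n=1$. This
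takes at most $\log d/\log(4/3)$ steps. At most three of them start from some
$n\leq5$, because $5$ and $4$ are both sent to $3$, and $3\mapsto2\mapsto1$.
Proposition~\ref{prop:recurrence} and Lemma~\ref{lem:first-level} give
\[
 B_d\leq(432\,q^2)^{\log d/\log(4/3)}\cdot d^{9/2}\cdot2(q-1)d
 \leq2(q-1)\,d^{\,27+7\log q},
\]
since $\log432/\log(4/3)<21.5$ and $2/\log(4/3)<7$.

Let $f\in\V$ with $\|f\|_\infty=1$. Then $\Phi_d(f/B_d)\leq1$. The
coefficients of $f/B_d$ have modulus at most $1$, and $p_{s(\alpha)}\leq p_d$
for $1\leq s(\alpha)\leq d$. Therefore
\[
 \sum_{\alpha\neq0}\bigl|\widehat f(\alpha)/B_d\bigr|^{p_d}
 \leq\Phi_d(f/B_d)\leq1.
\]
Together with $|\widehat f(0)|\leq1$, this gives $\BHint{d}{q}\leq1+B_d$, and
\eqref{eq:main} follows.

Finally, fix $q$. The logarithm of the right-hand side of \eqref{eq:main} is
$O_q(\log d)$, and $c_q>0$. Hence
$\BHint{d}{q}\leq\exp(c_q\sqrt{d\log d})$ for all large $d$, which proves
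\eqref{eq:PR}.
\end{proof}

Corollary~\ref{cor:degree} follows from $\BHdeg{d}{q}\leq\BHint{d}{q}$.

\end{document}
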